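\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,booktabs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CP}[1]{\mathbb{C}P^{#1}}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}

\title[Homotopy types of suspended $5$-manifolds]{Homotopy Types of Suspended $5$-manifolds, and Wildness from Dimension $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the triple suspensions, equivalently the stable homotopy types, of closed orientable $5$-manifolds, with no condition on the fundamental group or on torsion. Each is a wedge of explicit elementary complexes in a unique way, and we give a complete set of invariants. For a spin $5$-manifold only spheres and Moore spaces occur. We also locate the dimension in which such classifications break down for spin manifolds. Up to dimension $6$, the punctured manifold splits stably into complexes with at most eight cells. In every dimension $n\geq 7$ the problem is wild, however often one suspends, and for $n\geq 8$ it is wild already for simply-connected manifolds.
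\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A wedge decomposition of a suspension of a manifold $M$ reduces the generalized cohomology of $M$, and the looped mapping spaces out of $M$, to those of a few small complexes. So and Theriault \cite{ST} found such decompositions for $4$-manifolds without $2$-torsion and applied them to gauge groups and current groups. Li \cite{Li} allowed $2$-torsion in dimension $4$. Simply-connected manifolds of dimensions $6$ and $7$ are studied in \cite{Huang6,CS,LZ6,HL}.

In dimension $5$, Huang \cite{Huang5} treated cyclic fundamental groups of odd order. Amelotte, Cutler and So \cite{ACS} assumed that $H_1$ is torsion-free, and Li and Zhu \cite{LZ5} that it has no $2$-torsion. These results leave out even $\mathbb{R}P^5$, and the general theory does not fill the gap. Stable complexes with cells in four consecutive dimensions were classified by Baues and Hennes \cite{BH}. A $5$-manifold has cells in five positive dimensions, and there the problem for general complexes is \emph{wild}: it contains the classification of pairs of matrices up to simultaneous conjugation (Baues and Drozd, see \cite{Drozd}).

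In this paper we remove all hypotheses on torsion in dimension $5$, and we find where wildness begins for spin manifolds. The main new ingredient is Lemma \ref{lem:lens}. It uses lens spaces to show that the cells of a $5$-dimensional \emph{space} can be stably attached to its bottom Moore spaces in only one manner. What remains is a small problem for the matrix method, as used in \cite{BH,Li}.

We fix some notation. Manifolds are connected. Let $P^n(k)=S^{n-1}\cup_k e^n$, with inclusion $i\colon S^{n-1}\to P^n(k)$ and pinch map $q\colon P^n(k)\to S^n$. For a finite abelian group $T$, let $P^n(T)$ be the corresponding wedge. Let $\te_r\in\pi_{n+1}(P^n(2^r))$ satisfy $q\te_r=\eta$. We index cells by their dimension in $M$, so the following complexes are spectra. The \emph{heads} are
\[
A_r=P^2(2^r),\qquad S^2,\qquad B_r=P^3(2^r),\qquad B_r^*=B_r\cup_{\te_r}e^5\qquad(r\geq1).
\]
Each head $h$ carries a class $g_h\in\pi_3(h)$, namely $\te_r$, $\eta$, $i\eta$, $i\eta$, respectively. The \emph{tails} are
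\[
C_s=S^3\cup_{2^s}e^4,\qquad C_s^*=\Sigma\CP{2}\cup_{2^s}e^4,\qquad S^4\qquad(s\geq1).
\]
Write a tail as $t=t^\circ\cup_{d_t}e^4$, where $t^\circ$ is $S^3$, $\Sigma\CP2$ or a point. Put
\begin{align*}
E(h,t)&=(h\vee t^\circ)\cup_{(g_h,\,d_t)}e^4,\\
E'(t)&=(A_1\vee t^\circ)\cup_{(2\te_1,\,d_t)}e^4\qquad\text{for }t=C_1^*,\ C_2,\ C_2^*,\\
F&=(A_1\vee S^3\vee\Sigma\CP2)\cup_{(\te_1,2,0)}e^4\cup_{(2\te_1,0,4)}e^4 .
\end{align*}
We regard $F$ as built from the head $A_1$ and the tails $C_1,C_2^*$. An \emph{elementary complex} is one of these, a head, a tail, or one of $S^1$, $S^3$, $S^5$, $\Sigma\CP2$, $P^j(p^r)$ with $p$ an odd prime and $2\leq j\leq4$. Since $\te_r$ exists in the unstable group $\pi_4(P^3(2^r))$ \cite[Lemma 2.1]{Li}, the same formulas define $\Sigma W$ as a simply-connected space for every wedge $W$ of elementary complexes.

Let $\cZ^j_r\subseteq H^j(M;\F)$ consist of the reductions of mod $2^r$ classes, $\cZ^j_\infty$ of the reductions of integral classes, and $\cB^j_r$ of the reductions of integral classes killed by $2^r$. The higher Bocksteins are homomorphisms $\beta_r\colon\cZ_r^j\to\cB_r^{j+1}/\cB_{r-1}^{j+1}$. The homology of a closed orientable $5$-manifold is as follows, with $T,T'$ finite.
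\[
\begin{array}{cccccc}
\toprule
j&0,5&1&2&3&4\\
\midrule
H_j(M;\Z)&\Z&\Z^m\oplus T&\Z^d\oplus T'&\Z^d\oplus T&\Z^m\\
\bottomrule
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $M$ be a closed orientable topological $5$-manifold.
\begin{enumerate}[1.]
\item There is a homotopy equivalence $\Sigma^3M\simeq\Sigma^3W$, where $W$ is a finite wedge of elementary complexes. The summands of $W$ are unique up to order.
\item The $5$-cell of $W$ belongs to
\begin{enumerate}[(a)]
\item a summand $S^5$, if $w_2(M)=0$;
\item a tail $C_s^*$, if $w_2(M)\in\cB^2_s\setminus\cB^2_{s-1}$;
\item a summand $\Sigma\CP2$, if $w_2(M)\in\cZ^2_\infty\setminus\bigcup_s\cB_s^2$;
\item a head $B_r^*$, if $w_2(M)\in\cZ^2_r\setminus\cZ^2_{r+1}$.
\end{enumerate}
\item If $M$ is spin, then
\[
\Sigma^3M\simeq\bigvee_{j=1}^m(S^4\vee S^7)\vee\bigvee_{j=1}^d(S^5\vee S^6)\vee P^5(T)\vee P^6(T')\vee P^7(T)\vee S^8.
\]
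\end{enumerate}
\end{theorem}

For example, $W=E(A_r,C_r^*)$ for a lens space with fundamental group $\Z/2^r$. The summands can be read off from the following invariants, as explained in Section \ref{sec:proofs}. Let $\kappa(M)$ be the kernel of multiplication by $\eta$ on the stable homotopy group $\pi_3^s(M)$.

\begin{theorem}\label{thm:inv}
For closed orientable $5$-manifolds $M$ and $N$, the following are equivalent.
\begin{enumerate}[1.]
\item $\Sigma^3M\simeq\Sigma^3N$.
\item $\Sigma^kM\simeq\Sigma^kN$ for some $k$.
\item The following three conditions hold:
\begin{enumerate}[(a)]
\item $H_*(M;\Z)\cong H_*(N;\Z)$;
\item some graded linear isomorphism $H^*(M;\F)\cong H^*(N;\F)$ is compatible with $\sq^2$ and all higher Bocksteins;
\item the diagrams $\kappa\subseteq\pi_3^s\to H_3$ of $M$ and $N$, given by the Hurewicz map, are isomorphic.
\end{enumerate}
\end{enumerate}
Condition \textup{(c)} can be omitted if $H_1(M;\Z)$ has no direct summand $\Z/2$.
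\end{theorem}

Our last theorem shows how far results of this kind can go. Let $\sigma_n(b,e)$ be the number of stable homotopy types of closed smooth spin $n$-manifolds whose total integral homology is generated by $b$ elements and has torsion killed by $e$.

\begin{theorem}\label{thm:wild}\leavevmode
\begin{enumerate}[1.]
\item Let $n\leq6$. The complement of a point in a closed smooth spin $n$-manifold is stably a wedge of complexes with at most eight cells. For each $e$ there is a constant $c$ with $\sigma_n(b,e)\leq c^{\,b}$ for all $b$.
\item Let $n\geq7$. To each pair $(P,Q)$ of $m\times m$ matrices over $\F$ one can assign a closed smooth spin $n$-manifold $M(P,Q)$, simply-connected if $n\geq8$, with the following property. If $\Sigma^kM(P,Q)\simeq\Sigma^kM(P',Q')$ for some $k$, then $(P,Q)$ and $(P',Q')$ are simultaneously conjugate. Moreover, $\sigma_n(44m+2,64)\geq 2^{m^2}$.
\end{enumerate}
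\end{theorem}

A punctured simply-connected manifold of dimension at most $7$ falls under the classification in \cite{BH}, so $8$ is the first dimension in which the simply-connected problem could be wild. We leave open the single and double suspensions in dimension $5$, the question of exactly which wedges $W$ are realized by manifolds, and non-spin $6$-manifolds.

Section \ref{sec:lemmas} collects facts about Moore spaces, lens spaces and a secondary operation. Section \ref{sec:methods} solves the matrix problem and gives a desuspension criterion. Section \ref{sec:decomp} studies the homology decomposition of $M$. The theorems are proved in Sections \ref{sec:proofs} and \ref{sec:wild}.

\section{Some technical lemmas}\label{sec:lemmas}

From now on we work in the stable category unless we speak of spaces or manifolds. A space is identified with its reduced suspension spectrum, and $\pi^j$ denotes stable cohomotopy.

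\subsection{Moore spaces, heads and tails}
We use the following standard facts, see \cite{BH}, \cite[Section 2.1]{Li} and \cite[Chapter V]{Toda}. The group $\pi_n(P^n(2^r))\cong\Z/2$ is generated by $i\eta$. The group $\pi_{n+1}(P^n(2^r))$ has order $4$ and is generated by $\te_r$ and $i\eta^2\neq0$, with $2\te_1=i\eta^2$ and $2\te_r=0$ for $r\geq2$. Both groups vanish for Moore spaces of odd order. Dually, $\eta$ has an extension $\bar\eta\colon P^{n+2}(2^r)\to S^n$, of order $2$ if $r\geq 2$. For $r=1$ we have $2\bar\eta=\eta^2q$ and $\bar\eta\te_1\in\langle\eta,2,\eta\rangle=\{\pm6\nu\}$. There are maps $\chi^r_s\colon P^n(2^r)\to P^n(2^s)$ with
\[
\chi^r_si=2^{s-r}i,\quad q\chi^r_s=q\quad(r\leq s);\qquad \chi^r_si=i,\quad q\chi^r_s=2^{r-s}q\quad(r\geq s).
\]
We make the choices so that $\chi^r_s\te_r=\te_s$ for $r\leq s$. Note that $2g_h=0$ for every head except $A_1$.

For a tail $t$, let $q_t\colon t\to S^4$ collapse $t^\circ$. It generates $\pi^4(t)$, which is $\Z/2^s$, $\Z/2^{s+1}$ or $\Z$ for $t=C_s$, $C_s^*$ or $S^4$. Indeed $C_s^*/S^3=S^4\vee S^5$, so $\pi^4(C_s^*)=(\Z\oplus\Z/2)/\langle(2^s,\eta)\rangle$. Order the heads and the tails by
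\begin{gather*}
A_1<A_2<\cdots<S^2<\cdots<B_2<B_2^*<B_1<B_1^*,\\
C_1<C_1^*<C_2<C_2^*<\cdots<S^4.
\end{gather*}

\begin{lemma}\label{lem:maps}\leavevmode
\begin{enumerate}
\item If $h\leq h'$, some map $h\to h'$ takes $g_h$ to $g_{h'}$.
\item For every head $h$, some map $h\to A_1$ takes $g_h$ to $2\te_1$.
\item If $t\leq t'$, every element of $\pi^4(t)$ is $q_{t'}\phi$ for some $\phi\colon t\to t'$.
\item If $t=C_1^*$ or $C_2$, then $2q_t=q_{C_1}\phi$ for some $\phi\colon t\to C_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use $\chi^r_{r+1}\colon A_r\to A_{r+1}$, the maps $A_r\xra{q}S^2\xra{i}B_s$, and the inclusion $B_r\to B_r^*$. It remains to map $B_r^*$ to $B_{r-1}$. As $q\chi^r_{r-1}\te_r=2\eta=0$, one of the maps $\chi^r_{r-1}$ and $\chi^r_{r-1}+i\eta q$ kills $\te_r$. That map extends over $B_r^*$, and it is the identity on the bottom cell.

(2) By (1) we may take $h=B_1^*$. The map $i\bar\eta\colon B_1\to A_1$ sends $i\eta$ to $i\eta^2=2\te_1$. It extends over $B_1^*$ because $i\bar\eta\te_1=6i\nu=0$.

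(3) The map $\chi^s_{s+1}$ kills $i\eta$, so it extends to $C_s^*\to C_{s+1}$. This extension, the inclusion $C_s\to C_s^*$ and $q_t\colon t\to S^4$ all induce surjections on $\pi^4$.

(4) For $C_2$ use $\chi^2_1$. For $C_1^*$ compose it with a map from (3).
\end{proof}

\subsection{Lens spaces}
Put $L_r=A_r\cup_{\te_r}e^4$.

\begin{lemma}\label{lem:lens}
Let $K$ be a connected CW-complex of dimension at most $5$, let $k$ be a prime power, and let $x\colon H_1(K)\to\Z/k$ be a homomorphism.
\begin{enumerate}
\item If $k$ is odd, then $x$ is induced by a stable map $K\to P^2(k)$.
\item If $k=2^r$, then $x$ is induced by a stable map $K\to L_r$ for which the image of $H^4(L_r;\Z)$ in $H^4(K;\Z)$ is killed by $2^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By cellular approximation we may take $K$ to be the lens space $S^5/(\Z/k)$, the $5$-skeleton of $B\Z/k$, and $x$ to be the identity. Let $A=P^2(k)$ be its $2$-skeleton.

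(1) Here $K/A\simeq P^4(k)\vee S^5$. The connecting map $K/A\to\Sigma A$ vanishes on $P^4(k)$, since $\pi_3(\Sigma A)=\pi_4(\Sigma A)=0$. The group $\pi_5(\Sigma A)\cong\Z/\gcd(3,k)$ is detected by the mod $3$ Steenrod power $\mathcal P^1$, which is zero on $H^1$ of a space. Hence $A$ is a stable retract of $K$.

(2) The space $K$ is the circle bundle of a complex line bundle $\lambda$ over $\CP2$ with first Chern class $k$. If $\mathrm{Th}$ is the Thom space of $\lambda$, there is a cofibre sequence
\[
\Sigma^{-1}\mathrm{Th}\to K\to\CP2 .
\]
The first map takes the bottom cell to $S^1\subset A$. It is onto on $H_3$ and bijective on $H_5$.

As $\lambda$ is spin, $\Sigma^{-1}\mathrm{Th}/S^1\simeq\Sigma\CP2$, and $\lambda$ is stably pulled back from $S^4=\CP2/\CP1$. Since $p_1(\lambda)=k^2$, it comes from $j=\pm k^2/2$ times a generator of $\pi_4(BSO)$. By naturality of Thom spectra, the connecting map $\Sigma\CP2\to\Sigma S^1$ is the composite $\Sigma\CP2\to S^5\xra{j\nu}S^2$, up to sign. It becomes null in $\Sigma A$, because $k$ divides $j$. Thus $A\cup_{S^1}\Sigma^{-1}\mathrm{Th}\simeq A\vee\Sigma\CP2$, and we obtain a map $\Sigma\CP2\to K$ which is onto on $H_3$ and bijective on $H_5$. (For $\mathbb RP^5$ such a map is classical.)

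Its cofibre has the form $A\cup_ge^4$, and $K\to A\cup_ge^4$ is bijective on mod $2$ cohomology in degrees $2$ and $4$. The square of the generator of $H^2(K;\F)$ is non-zero, so $qg=\eta$. Hence $g=\te_r$ or $\te_r+i\eta^2$. The automorphism $1+i\eta q$ of $A$ interchanges these classes, so the cofibre is $L_r$. The last assertion holds because $H^4(K;\Z)=\Z/k$.
\end{proof}

\subsection{A secondary operation}
Let $\Phi$ be a stable secondary operation based on
\[
\sq^1\sq^4+\sq^2\sq^3+\sq^4\sq^1=0,
\]
see \cite{Harper}. On a space it is defined for every $y\in H^2(-;\F)$ with $\sq^1y=0$. It is additive, with values in $H^6/(\sq^1H^5+\sq^2H^4)$. On a closed spin $6$-manifold the indeterminacy is zero.

\begin{lemma}\label{lem:N}
For every $r\geq2$ there is a closed simply-connected smooth spin $6$-manifold $N_r$ with $H_2(N_r)\cong H_3(N_r)\cong\Z/2^r$, such that the generator $y$ of $H^2(N_r;\F)$ has $y^2\neq0$ and $\Phi(y)\neq0$.
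\end{lemma}
\begin{proof}
The Peterson--Stein formula, applied to the term $\sq^1\sq^4$, shows that $\Phi$ detects odd multiples of $2\nu$. The group $\pi_5(\CP2)\cong\Z/12$ is generated by $i\nu$, and $\pi_5(\CP3)\cong\Z/2$ \cite{Liu}. So the top cell of $\CP3$ is stably attached by an odd multiple of $2i\nu$, and $\Phi$ is non-zero on $\CP3$.

Let $N_r$ be obtained from $\CP3$ by surgery on a $2$-sphere representing $2^r$ times a generator. The trace is a spin manifold homotopy equivalent to $\CP3\cup_{2^r}e^3$. So $N_r$ is simply-connected and spin, with $H_2=\Z/2^r$. Its Euler characteristic is $2$, which gives $H_3$ by duality. The class $y$ extends over the trace, where $\sq^1y=0$ and the two ends are homologous. Hence $y^3$ and $\Phi(y)$ are non-zero on $N_r$, as they are on $\CP3$.
\end{proof}

\section{Analysis methods}\label{sec:methods}

\subsection{The matrix method}
A map between finite wedges is a matrix of maps between summands. Its fibre does not change under elementary row and column operations, that is, under composition with automorphisms $1+\phi$, where $\phi$ maps one summand to another. The complexes $E(h,t)$ and $E'(t)$ are the fibres of $g_hq_t\colon t\to\Sigma h$ and $2\te_1q_t\colon t\to\Sigma A_1$. Likewise $F$ is the fibre of $(\te_1q,2\te_1q)\colon C_1\vee C_2^*\to\Sigma A_1$.

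\begin{proposition}\label{prop:matrix}
Let $V$ be a finite wedge of heads, and $U$ a finite wedge of tails of which at most one is starred. Suppose that $f\colon U\to\Sigma V$ has components $g_hz_h$ with $z_h\in\pi^4(U)$. Suppose also that, for each summand $h=A_1$, the image of $z_h$ in $H^4(U;\Z)$ is killed by $2$. Then the fibre of $f$ is a wedge of heads, tails and complexes $E(h,t)$, $E'(t)$, $F$.
\end{proposition}
\begin{proof}
Write the entry in row $h$ and column $t$ as $n_{ht}\,g_hq_t$. We read the integer $n_{ht}$ modulo $4$ if $h=A_1$ and $t\neq C_1$, and modulo $2$ otherwise. By Lemma \ref{lem:maps} we may add any multiple of a row $h$ to another row $h'\geq h$, and any multiple of a column $t'$ to another column $t\leq t'$. These operations preserve the hypothesis on the $A_1$-rows. That hypothesis says that, in an $A_1$-row, odd entries occur only in columns $C_1,C_1^*$, and the entry $2$ occurs only in columns $C_1^*,C_2,C_2^*$.

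\emph{Step 1.} Take a least row containing an odd entry, and a greatest column in which this row is odd. Use this entry, called a \emph{pivot}, to make all other entries of its row and column even. Repeat with the remaining rows and columns. At the end the only odd entries are the pivots, which lie in distinct rows and columns. Changing signs, we may take them to be $1$. Every other non-zero entry is a $2$ in an $A_1$-row.

\emph{Step 2.} By Lemma \ref{lem:maps} (2), we may add twice a pivot row to an $A_1$-row. This changes only the entry in the column of that pivot. So we can arrange that each pivot is the only non-zero entry of its column.

\emph{Step 3.} Consider the $A_1$-rows without a pivot, whose entries are $0$ or $2$. Apply the procedure of Step 1 to the $2$'s in these rows, using only columns without a pivot. Each such row is left with at most one $2$, and these lie in distinct columns. By adding these rows to the other $A_1$-rows, make each of these $2$'s alone in its column as well. They split off summands $E'(t)$.

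\emph{Step 4.} Each remaining $2$ lies in an $A_1$-row with a pivot in a column $C_1$ or $C_1^*$. If the pivot column is $C_1^*$, the $2$ lies in a column $C_2$, as only one tail is starred. We remove it by the column operation given by $C_2\xra{\chi^2_1}C_1\subset C_1^*$. If the pivot column is $C_1$, Lemma \ref{lem:maps} (4) removes the $2$'s in columns $C_1^*$ and $C_2$. By Step 2 no other entry changes.

The $2$'s still left lie in the single column $C_2^*$, in rows with pivots in columns $C_1$. If $\rho,\rho'$ are two such rows, add $\rho$ to $\rho'$, and then add the pivot column of $\rho'$ to that of $\rho$. The only net effect is to remove the $2$ from $\rho'$. So at most one such entry remains, and it gives a summand $F$. Every other pivot gives a summand $E(h,t)$, and the zero rows and columns give heads and tails.
\end{proof}

\subsection{A desuspension criterion}

\begin{lemma}\label{lem:desusp}
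Let $M$ be a closed orientable $5$-manifold and $K$ a simply-connected finite complex. Every stable map $\varphi\colon\Sigma M\to K$ is represented by a map of spaces $\Sigma^3M\to\Sigma^2K$.
\end{lemma}
\begin{proof}
Let $D_2$ be the quadratic construction, and put $D^k=\Sigma^{-k}D_2(\Sigma^{k-1}K)$ for $k\geq 1$. The stable Hopf invariant of $\Sigma^{k-1}\varphi$ is a stable map $\gamma_k\colon M\to D^k$. It is the only obstruction to representing $\Sigma^{k-1}\varphi$ by a map of spaces when the source has dimension at most $3r+1$ and the target is $r$-connected \cite{Milgram}, \cite[Corollary C]{Klein}. This applies to $k=3$. Also $\gamma_3$ is the composite of $\gamma_1$ with the natural map $D^1\to D^3$ \cite{Kuhn}. Since $D^3$ is $4$-connected and $H_4(M)$ is free, $\gamma_3$ is determined by its effect on $H_5$. So it suffices to prove that $H_5(D^1)\to H_5(D^3)$ is zero.

Let $C$ be the reduced chain complex of $\Sigma^{-1}K$. Let $\tau$ act on $C\otimes C$ by the negative of the graded interchange. The map in question is the periodicity map
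\[
H_4(\Z/2;C\otimes C)\to H_2(\Z/2;C\otimes C).
\]
In the standard resolution a cycle is a triple $(c_4,c_3,c_2)$, with $c_j\in(C\otimes C)_j$ and
\[
\partial c_4=\pm(1-\tau)c_3,\qquad\partial c_3=\pm(1+\tau)c_2 .
\]
Its image is the class of $c_2$.

We may take $C$ to be a sum of complexes $\Z$ and $\Z\xra{l}\Z$ in positive degrees. The cross terms of $C\otimes C$ are induced from the trivial group, so the periodicity map vanishes on them. Thus we need only consider a single summand with a generator $x$ of degree $1$. Write $c_2=n\,x\otimes x$, and note that $\tau$ fixes $x\otimes x$. If the summand is $\Z$, then $2n=0$. Otherwise it has a second generator $y$ with $\partial y=lx$. For $c_3=b\,x\otimes y+b'\,y\otimes x$, the two equations say that $l$ divides $b+b'$ and that $2n=\pm l(b-b')$. If $l$ is even, then so is $b-b'$. Hence $l$ divides $n$ for either parity of $l$, and $c_2$ is a boundary.
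\end{proof}

\section{Homology decomposition of $M$}\label{sec:decomp}

Let $X$ be the suspension spectrum of a connected finite complex of dimension at most $5$. A \emph{homology section} is a map $V\to X$ which is bijective on $H_1$ and $H_2$, where $V$ is a finite spectrum with no other homology. It gives a cofibre sequence
\begin{equation}\label{eq:cof}
V\to X\to U\xra{f}\Sigma V
\end{equation}
with $f$ zero on integral homology. Give $U$ a cell structure with one cell for each generator and each relation in a cyclic decomposition of its homology. Its cells have dimensions $3,4,5$. Write $U^{(3)}$ for the $3$-skeleton.

\begin{lemma}\label{lem:general}
For any homology section, $V$ splits as a wedge of copies of $S^1$, Moore spaces of odd order and unstarred heads, so that the following hold.
\begin{enumerate}
\item The components of $f$ at the copies of $S^1$ and at the Moore spaces of odd order vanish.
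\item The component at $A_r$ is $\te_rz$, where the image of $z\in\pi^4(U)$ in $H^4(U;\Z)$ is killed by $2^r$.
\item The component $f_h$ at $h=S^2$ or $B_r$ factors through $U/U^{(3)}$. If $\sq^2$ vanishes on $\bigcup_s\cB_s^3\subseteq H^3(X;\F)$, then $f_h$ factors as $U\to U/U^{(3)}\to S^3\subseteq\Sigma h$.
\end{enumerate}
In particular $f$ vanishes on $U^{(3)}$.
\end{lemma}
\begin{proof}
Let $P$ be the wedge of copies of $S^1$ and $P^2(k)$, with $k$ a prime power, which realizes $H_1(X)$. Form $L\supseteq P$ by replacing each $A_r$ with $L_r$. Lemma \ref{lem:lens}, together with maps of spaces to the circle, gives a map $X\to L$ that is bijective on $H_1$. As $V$ has dimension at most $3$, the composite $V\to L$ lifts to $\rho\colon V\to P$. The first stage $P\to V$ of a homology decomposition, followed by $\rho$, is an equivalence. So $V\simeq P\vee P'$, where $\rho$ is the projection and $P'$ is a Moore spectrum for $H_2(X)$.

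We obtain a map from \eqref{eq:cof} to the cofibre sequence $P\to L\to\bigvee S^4\to\Sigma P$. Since $H^4(U;\Z)\cong H^4(X;\Z)$, this proves (2), and (1) for the summands of $P$.

The component $U\to\Sigma P'$ is zero on $H_3$, hence on $U^{(3)}$ by the Hurewicz theorem. For odd $k$ we have $\pi_4(P^4(k))=\pi_5(P^4(k))=0$, which finishes (1).

It remains to prove the second claim of (3) for $h=B_r$. Choose a factorization $f'\colon U/U^{(3)}\to\Sigma B_r$ of $f_h$, and let $Y$ be its fibre. The induced map $X\to Y$ is bijective on $H^5(-;\F)$, and $H^3(Y;\Z)\cong\Z/2^r$. The hypothesis therefore forces $\sq^2$ to vanish on $H^3(Y;\F)$. Now $qf'\colon U/U^{(3)}\to S^4$ is zero on the $4$-cells, because $\pi_4(\Sigma B_r)$ is generated by $i\eta$. So it is a sum of copies of $\eta$ on $5$-cells, and it is detected by this $\sq^2$. Thus $qf'=0$, and $f'$ lifts to $S^3$.
\end{proof}

Now let $M$ be a closed orientable $5$-manifold; it has the homotopy type of a finite $5$-complex. By the Wu formula, $\sq^2\colon H^3\to H^5$ is multiplication by $w_2$. Suppose that $M$ is spin. For $x\in H^1(M;\F)$ and $y\in H^2(M;\F)$ we have
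\begin{equation}\label{eq:spin}
x\sq^2y=\sq^2(xy)+\sq^1(x^2y)=0,
\end{equation}
so $\sq^2$ also vanishes on $H^2$. Let $R$ be the Postnikov truncation of the sphere spectrum with homotopy in degrees $0,1,2$. A spin manifold is $R$-orientable, because the classifying space of stable topological spin bundles is $3$-connected and $BGL_1(R)$ has no homotopy above degree $3$.

\begin{lemma}\label{lem:M}
Stably, $M$ is the wedge of the fibre of a map as in Proposition \ref{prop:matrix} with copies of $S^1$, $S^3$, $S^5$, $\Sigma\CP2$ and Moore spaces of odd order.
\end{lemma}
\begin{proof}
Take a homology decomposition $V\to\bar X\to X=\bar X\cup_\theta e^5$ of the suspension spectrum of $M$. Since $H_4(M)$ is free, $\bar U=\bar X/V$ is a wedge of copies of $S^3$, $S^4$ and $P^4(k)$. The image of $\theta$ in $\pi_4(\bar U)$ is zero in homology, so it is $c\eta$ with $c\in\pi_3(\bar U)=H_3(M)$.

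\emph{Case 1: $\sq^2$ vanishes on $\bigcup_s\cB^3_s$.} We can split $H_3(M)$ into cyclic groups so that $c$ is, modulo $2$, zero or one of the generators. Then $U$ is a wedge of spheres, Moore spaces and one of $S^5$, $\Sigma\CP2$, $C_s^*$. Also $U/U^{(3)}\simeq\bigvee S^4\vee S^5$, and every map from this wedge to $S^3$ factors through $\eta$. By Lemma \ref{lem:general}, the component of $f$ at each head $h$ is $g_hz_h$ with $z_h\in\pi^4(U)$. Such a map vanishes on $S^3$, on Moore spaces of odd order, and on $\Sigma\CP2$, as $\pi^4(\Sigma\CP2)=0$.

Suppose that $U$ has a summand $S^5$. We must show that $f$ vanishes on it. The space $H^3(M;\F)$ is spanned by $\bigcup_s\cB_s^3$ and classes from $U$, so $M$ is spin. By \eqref{eq:spin}, each $z_h$ is even on all the tails. Let $z_h|S^5=\epsilon\eta$, and let $p\colon U\to S^5$ be the projection. If $h=A_r$, compose $f_h$ with the pinch map to $h'=S^2$; otherwise put $h'=h$. The resulting map $U\to\Sigma h'$ is $\epsilon g_{h'}\eta p$, and it is null on $X$. Applying it to an $R$-fundamental class gives $\epsilon g_{h'}\eta=0$ in $R_4(h')=\pi_4(h')$. Since $g_{h'}\eta\neq0$, we get $\epsilon=0$.

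\emph{Case 2: $\sq^2b\neq0$ for some torsion class $b\in H^3(M;\Z)$.} As $\bar X$ has dimension $4$, the class $b$ lifts to a map $b\colon\bar X\to S^3$, and $b\theta=\eta$. As $f$ vanishes on $U^{(3)}$, the class $c$ lifts to $\tilde c\in\pi_3(\bar X)$. The map $1+\tilde cb$ is the identity on integral homology, so it is an automorphism of $\bar X$. It takes $\theta$ to $\theta+\tilde c\eta$, whose image in $\bar U$ is zero. We may therefore choose the homology section so that $U=\bar U\vee S^5$.

Apply Lemma \ref{lem:general} to this section. Since $\bar U/U^{(3)}$ is a wedge of $4$-spheres, each $f_h|\bar U$ has the form $g_hz_h$. Let $\alpha_h\in\pi_4(h)$ be $f_h|S^5$. It is $0$ or $g_h\eta$, unless $h=B_r$ and $q\alpha_h=\eta$. The latter occurs for some $h$, since $\sq^2b\neq0$. Choose such a summand $h_0=B_r$ with $r$ least. Using $1+i\eta q$ if necessary, we make $\alpha_{h_0}=\te_r$.

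The maps $\chi^r_{r'}\colon h_0\to B_{r'}$ for $r'\geq r$, and $g_hq\colon h_0\to h$, take $\te_r$ to $\te_{r'}$ and $g_h\eta$. So row operations make all the other $\alpha_h$ zero. They keep the form $g_hz_h$ on $\bar U$, and they do not change the $A_r$-rows there, because $qi=0$. Now attach the $5$-cell to $V$, which replaces $h_0$ by $B_r^*$. Then $X$ is the fibre of a map from $\bar U$ to the suspension of the new wedge, with components $g_hz_h$, as required.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:inv}}\label{sec:proofs}

\begin{proposition}\label{prop:unique}
Let $W$ be a finite wedge of elementary complexes with $H_5(W)\cong\Z$. The data \textup{(a), (b), (c)} of Theorem \ref{thm:inv} determine its summands. If $H_1(W)$ has no summand $\Z/2$, then \textup{(a)} and \textup{(b)} suffice.
\end{proposition}
\begin{proof}
Let $\cF(h)\subseteq H^2(W;\F)$ be spanned by the $2$-cells of the heads $\leq h$ from which $W$ is built. Let $\cG(t)\subseteq H^4(W;\F)$ be spanned by the $4$-cells of the tails $\leq t$. In the cellular basis of $H^3(W;\F)$, the operation $\sq^2$ is non-zero exactly on the $3$-cell of $B_r^*$, $C_s^*$ or $\Sigma\CP2$, if one of these occurs. Hence
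\begin{gather*}
\cF(A_r)=\cB^2_r,\qquad\cF(S^2)=\cZ^2_\infty,\qquad\cF(B_r^*)=\cZ_r^2,\\
\cF(B_r)=\{y\in\cZ_r^2: \beta_ry\text{ has a representative in }\ker\sq^2\},\\
\cG(C_s)/\cB^4_{s-1}=\beta_s(\cZ^3_s\cap\ker\sq^2),\qquad\cG(C_s^*)=\cB_s^4,\qquad\cG(S^4)=H^4 .
\end{gather*}
So (b) determines these filtrations, and their dimensions give the number of heads and tails of each kind. Moreover,
\[
\dim\big(\sq^2\cF(h)\cap\cG(t)\big)=\sum_{h'\leq h,\ t'\leq t}\mu(h',t'),
\]
where $\mu(h,t)$ is the number of summands $E(h,t)$, except that $\mu(A_1,C_1)$ also counts $F$. Thus (b) determines $\mu$. If nothing starred occurs, $\sq^2$ decides between $S^5$ and $\Sigma\CP2$. Then (a) gives the remaining spheres and the Moore spaces of odd order.

Consequently (a) and (b) determine the wedge $W_0$ obtained from $W$ by replacing each $E'(t)$ with $A_1\vee t$, and $F$ with $E(A_1,C_1)\vee C_2^*$. If there is no head $A_1$, then $W=W_0$.

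To count the four exceptional summands $Y$, we compare each with its replacement $Y_0$. Write $g=\te_1$, and $c,c_1,c_2$ for the $3$-spheres. For $t=C_s$ or $C_s^*$ we have
\begin{align*}
\pi_3(E'(t))&=\langle g,c\mid 4g,\ 2g+2^sc\rangle,\\
\pi_3(F)&=\langle g,c_1,c_2\mid 4g,\ g+2c_1,\ 2g+4c_2\rangle.
\end{align*}
A $3$-sphere lying in $\Sigma\CP2$ is killed by $\eta$. For the other $3$-spheres, the product with $\eta$ is detected by projecting to the tail. In $E'(t)$ the class $g\eta$ is detected by the extension $E'(t)\to S^2$ of $q\vee0$. This gives the following table, where $(8,2)$ stands for $\Z/8\oplus\Z/2$, and so on.
\[
\begin{array}{ccccc}
\toprule
Y&\pi_3(Y)&\pi_3(Y_0)&\kappa(Y)&\kappa(Y_0)\\
\midrule
E'(C_1^*)&(4,2)&(4,2)&(4)&(2,2)\\
E'(C_2)&(8,2)&(4,4)&(4)&(2,2)\\
E'(C_2^*)&(8,2)&(4,4)&(8)&(4,2)\\
F&(8,4)&(8,4)&(8,2)&(4,4)\\
\bottomrule
\end{array}
\]
Let $\pi'\subseteq\pi_3$ consist of the classes whose Hurewicz image is killed by $2$. For $F$ the group $4\kappa\cap4\pi'$ has order $2$, generated by $4c_1=4c_2$. It is zero for the other three $Y$ and for all four $Y_0$.

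All these groups are additive over wedges, so we can compare $W$ with $W_0$. The order of $4\kappa\cap4\pi'$ counts the summands $F$. The number of summands $\Z/8$ in $\kappa$ then counts $E'(C_2^*)$, and the number of summands $\Z/8$ in $\pi_3$ counts $E'(C_2)$. Finally, the number of summands $\Z/4$ in $\kappa$ counts $E'(C_1^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. Lemma \ref{lem:M} and Proposition \ref{prop:matrix} give a stable equivalence $M\to W$. By Lemma \ref{lem:desusp} with $K=\Sigma W$, it comes from a map of simply-connected spaces $\Sigma^3M\to\Sigma^3W$. This map is a homology isomorphism, hence a homotopy equivalence. Uniqueness follows from Proposition \ref{prop:unique}.

2. Under Poincar\'e duality, the annihilator of $\cZ^3_{s+1}$ is $\cB^2_s$, and that of $\cB^3_r$ is $\cZ^2_{r+1}$. In the presence of $C_s^*$, the operation $\sq^2=w_2\smile-$ vanishes on $\cZ^3_{s+1}$ but not on $\cZ^3_s$. For $\Sigma\CP2$, it vanishes on every $\cB_r^3$ but not on $\cZ^3_\infty$. For $B_r^*$, it vanishes on $\cB^3_{r-1}$ but not on $\cB^3_r$. For $S^5$, it is zero. These are the four stated conditions.

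3. By part 2 and \eqref{eq:spin}, $W$ is a wedge of spheres, Moore spaces and some number $e$ of copies of $E'(C_2)$. Let $l$ be the number of summands $\Z/8$ of $T$. In $R_3(M)=\pi_3(W)$, summands $\Z/8$ come exactly from the copies of $C_3$ and $E'(C_2)$, so there are $l+e$ of them. In $R^2(M)$ they come only from the $l$ copies of $A_3$. Indeed $R^2(B_r)$ and $R^2(C_s)$ have order at most $4$, and $R^2(E'(C_2))$ is killed by $4$, because $R^2(A_1)$ and $R^2(C_2)$ are killed by $2$. Poincar\'e duality $R_3(M)\cong R^2(M)$ now gives $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Clearly 1 implies 2. The data in 3 are stable invariants, so 2 implies 3. By Proposition \ref{prop:unique} and Theorem \ref{thm:main}, 3 implies 1, and (c) is not needed in the stated case.
\end{proof}

\section{Proof of Theorem \ref{thm:wild}}\label{sec:wild}

\subsection{Dimensions at most $6$}
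Let $X$ be the suspension spectrum of the punctured manifold, which has the homotopy type of a finite complex of dimension at most $5$. The operation $\sq^2\colon H^3(X;\F)\to H^5(X;\F)$ is zero: for $n=6$ use \eqref{eq:spin} with $y$ of degree $3$. Hence $U$ in \eqref{eq:cof} has trivial $\sq^2$, and so is a wedge of spheres and Moore spaces \cite{Chang}.

By Lemma \ref{lem:general}, $f$ vanishes on $S^3$ and on the Moore spaces of odd order. The remaining columns are $C_s$, $S^4$, $D_s=P^5(2^s)$ and $S^5$, and the non-zero rows are unstarred heads. Let $p$ denote the pinch map to a $5$-cell. The same lemma shows that each entry is the sum of a \emph{main} part and a \emph{minor} part. The main part is a multiple of $g_hq_t$ for $t=C_s,S^4$, and is $0$ or $i\bar\eta$ for $t=D_s$ and $h=S^2,B_r$ (with $i=1$ for $S^2$). The minor part is $0$ or $g_h\eta p$, for $t=D_s,S^5$. Row and column operations turn minor parts into minor parts.

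Extend the order on columns by $S^4<\cdots<D_2<D_1$, using the maps $i\colon S^4\to D_s$ and $\chi^{s+1}_s$. Ignoring minor parts, the proof of Proposition \ref{prop:matrix} applies. It leaves at most one main entry in each row and each column. Such an entry is a pivot, or a $2$ in position $(A_1,C_2)$.

A minor entry in the row of a pivot $(h,t)$ and in a column $t'$ can be removed without other changes. Use the automorphism $1+\phi$, where $\phi$ is $p\colon t'\to S^5$ followed by $\te_s$, $\eta$ or $i\eta$, according as $t$ is $C_s$, $S^4$ or $D_s$. This works for $t'=t$ too, since $\phi$ is zero on homology. We remove such entries whenever they appear.

Consider the matrix of minor entries in the rows without a pivot. We claim that of any two of its rows, one can be added to the other without changing the main entries, and likewise for columns, and that these relations contain total orders.

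For rows, put the $A_1$-rows containing a $2$ after the other $A_1$-rows, and use Lemma \ref{lem:maps} (1). A main entry is created only when both rows contain a $2$. It is removed by an operation on the two columns $C_2$.

For columns, $p$ and $\chi^{s'}_s$ with $s'<s$ add the minor entries of $S^5$ or $D_s$ to those of $D_{s'}$, and create no main entry. A column without a pivot can be added to any column of the same kind. A column $D_s$ with pivot in row $h$ can be added to a column $D_s$ with pivot in row $h'\leq h$; the new main entry is removed by adding row $h'$ to row $h$. This proves the claim.

The elimination of Step 1 now leaves at most one minor entry in each row and column. Each minor entry joins a head or $E'(C_2)$ to one of $S^5$, $D_s$, or $D_s$ together with its pivot head. Thus $X$ is a wedge of complexes with at most eight cells.

For fixed $e$ only finitely many such complexes occur, so the number of types of $X$ is bounded by a polynomial in $b$. The top cell is attached by a class in the kernel of the Hurewicz map of $X$. By the Atiyah--Hirzebruch spectral sequence, this kernel has order at most $\prod_{j\geq1}|\tilde H_{n-1-j}(X;\pi_j(S^0))|$, which is at most exponential in $b$. This proves part 1.

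\subsection{Dimensions at least $7$}
Given $(P,Q)$, let $K=\F^m\oplus\F^m$. Let $K_2,\dots,K_6\subseteq K$ be the two summands, the diagonal, and the graphs of $P$ and $Q$. An isomorphism between two such systems of subspaces has the form $G\oplus G$, where $G$ conjugates one pair of matrices to the other. So it suffices to build a manifold whose stable homotopy type determines $(K;K_2,\dots,K_6)$.

Choose a basis of each $K_r$. List all these vectors as $v_1,\dots,v_{5m}$, where $v_j$ belongs to the basis of $K_{r_j}$. Put $a=n-6\geq1$, and let $M_0$ be the connected sum of $2m$ copies of $S^a\times S^6$. Identify $K$ with the subspace of $H_a(M_0;\F)$ spanned by the spheres $S^a\times\mathrm{pt}$. By tubing together parallel copies of these spheres, represent the $v_j$ by disjoint embedded spheres with trivial normal bundles.

Let $\bar N_j$ be the manifold $N_{r_j}$ of Lemma \ref{lem:N} with an open disc removed. Form $M=M(P,Q)$ by replacing a tubular neighbourhood $S^a\times D^6$ of the $j$-th sphere with $S^a\times\bar N_j$, for each $j$. By van Kampen's theorem, $M$ is simply-connected if $a\geq2$. Collapsing the fibres $\bar N_j$ gives a map $c\colon M\to M_0$ of degree one. Hence, with any coefficients, there is a split exact sequence
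\[
0\to H^*(M_0)\xra{c^*}H^*(M)\to\bigoplus_jH^*(S^a)\otimes\tilde H^*(\bar N_j)\to0 .
\]
So the torsion in $H_*(M;\Z)$ is killed by $2^6$, and $\dim H^*(M;\F)=2+4m+40m$.

Let $\pi_j\colon M\to\bar N_j/\partial\bar N_j\simeq N_{r_j}$ be the projection on $S^a\times\bar N_j$ and constant elsewhere, and put $y_j=\pi_j^*y$. Then
\[
H^2(M;\F)=c^*H^2(M_0;\F)\oplus\langle y_1,\dots,y_{5m}\rangle .
\]
The first summand is zero unless $a=2$. In that case it is spanned by classes pulled back from $S^2$, on which $\sq^2$ and $\Phi$ vanish. The group $H_2(M;\F)$ is spanned by classes in the spin submanifolds $\bar N_j$ and, if $a=2$, by the spheres $S^2\times\mathrm{pt}$. All these submanifolds have trivial normal bundles, so $M$ is spin.

For $2\leq r\leq6$ consider the subspace
\[
Y_r=\{u\in\cZ^2_r:\ \sq^2u\in\cB^4_r\}\subseteq H^2(M;\F).
\]
On $N_{r_j}$ and on $\bar N_j$, the class $y$ lies in $\cZ_r^2$ exactly when $r\leq r_j$. The class $y^2$ is the reduction of a generator of $H^4(-;\Z)\cong\Z/2^{r_j}$, so it lies in $\cB_r^4$ exactly when $r\geq r_j$. Pulling back along $\pi_j$ and restricting to $\bar N_j$, we conclude that
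\[
Y_r=c^*H^2(M_0;\F)\oplus\langle y_j:r_j=r\rangle .
\]

Let $\bar H=H^6(M;\F)/(\sq^1H^5+\sq^2H^4)$. Define a linear map $\iota\colon K\to\bar H$ by applying $c^*$ to the Poincar\'e dual in $M_0$. By Lemma \ref{lem:N} and naturality, $\Phi(y_j)$ is the pullback along $\pi_j$ of the top class of $N_{r_j}$. This is $c^*$ of the Thom class of the $j$-th sphere, so $\Phi(y_j)=\iota(v_j)$. Therefore $\Phi(Y_r)=\iota(K_r)$.

The map $\iota$ is injective. To see this, let $\xi_1,\dots,\xi_{2m}\in H^a(M;\F)$ be pulled back along $c$ and the evident maps $M_0\to S^a$. Positive Steenrod squares vanish on $\xi_l$ and $M$ is spin, so $\xi_l\sq^ku=\sq^k(\xi_lu)=0$ for $k=1,2$ and $u\in H^{6-k}(M;\F)$. Thus $u\mapsto\langle\xi_lu,[M]\rangle$ is defined on $\bar H$, and its value on $\iota(v)$ is the $l$-th coordinate of $v$.

The spaces $Y_r$, $\bar H$ and the operation $\Phi$ depend only on the stable homotopy type of $M$. The subspaces $\Phi(Y_r)$, inside their sum, form a system isomorphic to $(K;K_2,\dots,K_6)$. This proves the first assertion of part 2. The second follows because there are at least $2^{2m^2}/|GL_m(\F)|\geq2^{m^2}$ conjugacy classes of pairs. \qed

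\end{document}
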